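\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Computing distances in disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes distances in the disk graph of a handlebody, and show that pseudo-Anosov elements of the handlebody group have rational translation length on this graph.
\end{abstract}

\maketitle

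Let $V$ be an orientable handlebody of genus $g\geq 2$, with boundary $S$. A \emph{meridian} is an essential simple closed curve on $S$ that bounds a disk in $V$. The \emph{disk graph} $\cD(V)$ has a vertex for each isotopy class of meridians, and an edge for each pair of classes with disjoint representatives. It is a connected \cite{McC}, locally infinite, induced subgraph of the curve graph $\cC(S)$. We prove:

\begin{theorem}\label{main}
There is an algorithm that takes as input the genus $g$ and two meridians $\alpha,\beta$, and returns their distance in $\cD(V)$ together with a geodesic joining them.
\end{theorem}

Distances up to two are easy to recognize, since one only has to decide whether some meridian misses $\alpha\cup\beta$. For larger distances, the best previous result that we know of is the formula of Masur--Schleimer \cite{MS}, which estimates distance in $\cD(V)$ up to additive and multiplicative errors. They use it to prove that $\cD(V)$ is Gromov hyperbolic.

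For the curve graph, the analogue of Theorem \ref{main} is due to Leasure \cite{Lea}, and other algorithms were given by Shackleton \cite{Sha}, Webb \cite{Webb}, Birman--Margalit--Menasco \cite{BMM} and Bell--Webb \cite{BW}. These rely on preferred families of geodesics, such as the tight geodesics of Masur--Minsky \cite{MM2}. There are two obstacles to using them in $\cD(V)$. Tightening a path of meridians produces curves that need not be meridians, and the inclusion $\cD(V)\to\cC(S)$ is not even a quasi-isometric embedding \cite{MS}.

Theorem \ref{main} follows by applying the next result to paths of increasing length. Let $G$ be a finite graph, some of whose vertices are designated as \emph{pinned}. A \emph{configuration} is a family of meridians $(\gamma_u)$, indexed by the vertices of $G$, such that $\iota(\gamma_u,\gamma_v)=0$ whenever $u,v$ are adjacent. Here $\iota$ is the geometric intersection number, and repetitions are allowed.

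\begin{theorem}\label{extension}
There is an algorithm that, given $g$, the graph $G$, and a meridian for each pinned vertex, decides whether these meridians extend to a configuration, and finds one if they do.
\end{theorem}

The proof also gives a counterpart of Bowditch's rationality theorem for the curve graph \cite{Bow}. Recall that the \emph{stable translation length} of an isometry $f$ is $\tau(f)=\lim_k d(x,f^k x)/k$.

\begin{theorem}\label{rational}
Suppose that $f$ is a homeomorphism of $V$ whose restriction to $S$ is pseudo-Anosov. Then some positive power of $f$ preserves a bi-infinite geodesic in $\cD(V)$. In particular, the stable translation length of $f$ on $\cD(V)$ is rational.
\end{theorem}

Baik--Kim--Wu \cite{BKW} have estimated how small these translation lengths can be. Some reducible maps also act loxodromically on $\cD(V)$, see Chesser \cite{Che}, and we make no claim about those.

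Fix a hyperbolic metric on $S$, and realize all curves as geodesics. Call a configuration \emph{minimal} if its total length is least among configurations with the same meridians at the pinned vertices. Since the closed geodesics below any given length can be listed, Theorem \ref{extension} reduces to the following statement.

\begin{quote}
($\star$) \emph{From $g$, $G$ and the pinned meridians, one can compute an upper bound for the total length of a minimal configuration.}
\end{quote}

To prove ($\star$), we show that any configuration that is Hausdorff close to a family of laminations with a non-closed leaf can be shortened. In \S\ref{tests} we set up a language in which such a compactness argument yields an algorithm. The shortening is done in \S\ref{proofsec}, and Theorem \ref{rational} is deduced in \S\ref{translation}. We obtain no bound on the running time.

Several ingredients come from earlier work. Aougab--Biringer--Gaster \cite{ABG} bound a least complicated realization of a finite graph in $\cC(S)$ by moving clusters of its vertices with mapping classes, and we do the same in Steps 4 and 6 below, with classes that extend over $V$. Step 2 is a form of Casson's criterion for limits of meridians, see Otal \cite{Otal}. The passage from Casson's homoclinic leaves to interval bundles appears in Kim--Lecuire--Ohshika \cite{KLO} and is studied in detail by Biringer--Lecuire \cite{BL}; we prove the version we need as Lemma \ref{bundle}. Lemma \ref{contract} is a form of the surface case of the shortening argument of Rips--Sela \cite{RS}.

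\section{Open conditions on laminations}\label{tests}

Write $S=\HH/\Gamma$, where $\Gamma$ consists of matrices with real algebraic entries; the regular $4g$-gon gives such a group. Let $F=\pi_1V$ and let $N$ be the kernel of $\Gamma\to F$. The surface $\hat S=\HH/N$ is the boundary of the universal cover of $V$. It is quasi-isometric to the free group $F$, and as one sees from a Schottky uniformization, $\hat S\cup\partial F$ is a $2$-sphere. By Dehn's Lemma, a simple closed geodesic is a meridian exactly when it lifts homeomorphically to $\hat S$. We use hats for lifts to $\hat S$, tildes for lifts to $\HH$, and $\ell(\cdot)$ for length. Two geodesic rays are \emph{asymptotic} if they have lifts to $\HH$ with the same endpoint, and to \emph{cross} is to meet transversely. \emph{Collars} are the open annuli provided by the Collar Lemma.

All laminations will be geodesic and nonempty; see \cite{CEG,CB} for their basic theory. A lamination consists of finitely many disjoint minimal sublaminations and finitely many other leaves, each end of which is asymptotic to a leaf of a minimal sublamination.

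By a \emph{domain} we mean either a simple closed geodesic, or a component of the complement of a possibly empty geodesic multicurve, other than a pair of pants. For each domain $Z$ we can construct a finite union $\Phi(Z)\subset Z$ of simple closed geodesics that fills $Z$. If $\gamma$ is a simple closed geodesic, then every component of $\gamma\cap Z$ meets $\Phi(Z)$.

A minimal lamination $\lambda$ fills a domain $Z(\lambda)$. If $\lambda$ is a closed leaf then $Z(\lambda)=\lambda$. Otherwise $Z(\lambda)\setminus\lambda$ is a union of ideal polygons and crowns. In the latter case, if a complete geodesic does not cross $\lambda$, then each of its maximal subarcs in $Z(\lambda)$ has an end asymptotic to a leaf of $\lambda$, and the other end either does the same or leaves every compact subset of $Z(\lambda)$. This gives:

\begin{fact}\label{lam}
Let $L$ be a lamination and $\lambda$ a minimal lamination.
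\begin{enumerate}
\item If $L$ does not cross $\lambda$, then either $\lambda\subset L$ or $L\cap Z(\lambda)=\emptyset$.
\item Suppose that $\lambda\subset L$ is not a closed leaf and $K\subset Z(\lambda)$ is compact. Then $L\cap K$ lies in the union of $\lambda$ and finitely many rays of $L$, each of which is contained in $Z(\lambda)$ and is asymptotic to a leaf of $\lambda$.
\end{enumerate}
\end{fact}

A domain $Z$ is \emph{incompressible} if $\pi_1Z\to F$ is injective. If it is not, its closure contains a meridian, by the Loop Theorem. Finitely generated subgroups of $F$ are undistorted, so we also have:

\begin{fact}\label{qg}
If $Z$ is incompressible, the geodesics in $Z$ lift to uniform quasi-geodesics in $\hat S$. Two geodesic rays that lie in the same lift $\hat Z$ and converge to the same point of $\partial F$ are asymptotic.
\end{fact}

When convenient, we identify a lamination with the compact subset of $T^1S$ formed by its unit tangent vectors. For a finite graph $G$, let $\cL(G)$ be the set of families of laminations $(L_u)$, indexed by the vertices of $G$, such that $L_u$ does not cross $L_v$ when $u,v$ are adjacent. This set contains all configurations, and it is compact in the Hausdorff topology.

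Call a subset of $S$ or $T^1S$ \emph{definable} if it is the image of a bounded subset of $\HH$ or $T^1\HH$ that is semialgebraic over the real algebraic numbers. A homeomorphism of $S$ is \emph{definable} if its lifts are semialgebraic in the same sense on bounded polygons. Examples are the rational piecewise linear maps for a geodesic triangulation with algebraic vertices. All constants below that represent lengths are taken to be logarithms of algebraic numbers.

Consider a first order statement about definable sets and maps, geodesic segments of bounded length, and bounded distances in $\HH$ or $\hat S$. It involves only finitely many elements of $\Gamma$, which can be listed and checked for membership in $N$. So by Tarski's theorem \cite{Tar} its truth is decidable, and if it has a free variable in $T^1S$, it describes a definable set.

A \emph{test} is a finite list of conditions on $(L_u)\in\cL(G)$, each of the form
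\[
L_u\subset O\qquad\text{or}\qquad L_u\cap O\neq\emptyset,
\]
where $u$ is a vertex and $O\subset T^1S$ is open and definable. A family \emph{passes} the test if it satisfies all the conditions. The families that pass a given test form an open subset of $\cL(G)$. The next lemma lets us recognize finite covers by such sets.

\begin{lemma}[Recognizing covers]\label{covers}
Fix a meridian $\alpha_u$ for each pinned vertex $u$, and let $\cL_0\subset\cL(G)$ be the compact set where $L_u=\alpha_u$ for all pinned $u$. There is a procedure that takes these data and finitely many tests, and halts if and only if every element of $\cL_0$ passes one of the tests.
\end{lemma}

\begin{proof}
A family fails all the tests when it violates one condition from each. There are finitely many ways to choose these conditions, and we treat each choice separately. The question is then whether there is a family in $\cL(G)$ with
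\[
L_u\subset E_u\quad\text{and}\quad L_u\cap E_{u,j}\neq\emptyset\qquad\text{for all }u,j,
\]
for some finite collection of closed definable sets $E_u,E_{u,j}$. Here, for pinned $u$ we have intersected $E_u$ with the set of vectors tangent to $\alpha_u$, and for every $u$ we include $T^1S$ among the $E_{u,j}$.

Such a family exists if and only if there are vectors $x_{u,j}\in E_{u,j}$ whose complete geodesics $l_{u,j}$ have the following properties: all unit tangent vectors to $l_{u,j}$ lie in $E_u$, and $l_{u,j}$ does not cross $l_{v,k}$ when $u,v$ are equal or adjacent. (In particular, $l_{u,j}$ does not cross itself.) Indeed, given such vectors one takes $L_u$ to be the closure of $\bigcup_j l_{u,j}$.

If we impose these properties only on the segments of radius $R$ about the $x_{u,j}$, we get a compact set of tuples of vectors, and we can decide whether it is empty. These sets decrease as $R\to\infty$, so their intersection is empty if and only if one of them is. The procedure searches for such an $R$.
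\end{proof}

\section{The proof}\label{proofsec}

All three theorems will follow from the next proposition.

\begin{proposition}\label{key}
Given $g$ and a finite graph $G$ with pinned vertices, one can algorithmically enumerate a list of tests with the following properties.
\begin{enumerate}
\item No minimal configuration passes a test on the list.
\item Let $(L_u)\in\cL(G)$, and suppose that $L_{v_0}$ has a non-closed leaf. Suppose also that for each pinned $u$, either $L_u$ is a single meridian or $L_u$ contains no minimal sublamination of $L_{v_0}$. Then $(L_u)$ passes a test on the list.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $(\star)$, assuming the proposition]
For each way of choosing a multicurve $\mu_u$ at every vertex, consider the \emph{collar test} requiring that each $L_u$ lie in the union of the collars of $\mu_u$. If a configuration passes it, then each $\gamma_u$ is a component of $\mu_u$.

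Let $\cL_0$ be as in Lemma \ref{covers}. An element of $\cL_0$ passes a collar test if all its leaves are closed, and passes a test from Proposition \ref{key} otherwise. By compactness, finitely many of these tests cover $\cL_0$. We find such a collection by running the procedure of Lemma \ref{covers} on all finite collections in parallel. By (1), a minimal configuration with the given pinned meridians passes one of the collar tests in our collection, and this bounds its length.
\end{proof}

We begin with the simplest way of shortening a configuration, which is a version of wave surgery. Fix $\epsilon>0$ smaller than half the length of the shortest closed geodesic on $S$. A \emph{pinch} of a meridian $\gamma$ is a geodesic arc $w\not\subset\gamma$ of length less than $\epsilon$ that has a lift to $\hat S$ with both endpoints on the \emph{same} lift of $\gamma$. For a set $U$ of vertices of $G$, let $\partial U$ be the set of vertices outside $U$ that have a neighbor in $U$.

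\begin{lemma}[Pinches]\label{pinch}
Let $(\gamma_u)$ be a configuration and $U$ a set of unpinned vertices. Suppose that for some $v\in U$, the meridian $\gamma_v$ has a pinch that is disjoint from $\gamma_u$ for all $u\in\partial U$. Then the configuration is not minimal.
\end{lemma}

\begin{proof}
Only finitely many subarcs of the given pinch are pinches of some $\gamma_u$ with $u\in U$. Let $w$ be a shortest one, say a pinch of $\gamma_u$, and choose lifts so that $\hat w$ has its endpoints on $\hat\gamma_u$.

Suppose that $u'$ is equal or adjacent to $u$. We claim that the interior of $w$ misses $\gamma_{u'}$. If not, then $u'\in U$, and some lift $\hat\gamma_{u'}$ meets the interior of $\hat w$. If this lift is $\hat\gamma_u$, we get a shorter pinch at once. Otherwise it is a closed curve disjoint from $\hat\gamma_u$. It separates the planar surface $\hat S$, and both endpoints of $\hat w$ lie on the same side, so it crosses $\hat w$ at least twice. This again gives a shorter pinch, and the claim follows.

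The arc $w$ is embedded, and its endpoints cut $\gamma_u$ into two arcs. Let $\gamma'$ be the union of $w$ and the shorter of these. Then $\gamma'$ is a simple closed curve that lifts to $\hat S$. It is essential, as there are no geodesic bigons in $\HH$. So it is a meridian, of length less than $\ell(\gamma_u)/2+\epsilon<\ell(\gamma_u)$. It is disjoint from every neighboring meridian that differs from $\gamma_u$. Also $\iota(\gamma',\gamma_u)=0$: since $\hat\gamma_u$ separates $\hat S$, the two ends of $w$ lie on the same side of $\gamma_u$. Replacing $\gamma_u$ with $\gamma'$ therefore gives a shorter configuration.
\end{proof}

Here is an outline of what follows. If a minimal sublamination of $L_{v_0}$ fills a compressible domain, then all the meridians that follow it can be traded for a fixed one. If not, we find a leaf of $L_{v_0}$ whose two ends converge to the same point of $\partial F$. This leaf produces a pinch, an annulus, or an interval bundle. In the last two cases we shorten a cluster of meridians by a homeomorphism supported near the annulus or on the bundle. A meridian that meets only one end of the annulus or bundle could obstruct this move, but such a meridian turns out to have a pinch.

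\subsection{Proof of Proposition \ref{key}}

Let $n$ be the number of vertices of $G$. In each of six steps we describe a family of tests, and show that no minimal configuration passes any of them. A test is specified by finitely many data, and the requirements on these data can be confirmed by a finite search whenever they hold. (Annuli and interval bundles are found in subdivisions of a triangulation of $V$, and injectivity of $\pi_1Z\to F$ is checked by computing the rank of the image.) So the tests can be enumerated, and (1) will hold.

In the data, $U$ always denotes a set of unpinned vertices, $v$ a vertex, which lies in $U$ whenever $U$ is mentioned, and $K$ a compact definable subset of $S$. We write $[U,K]$ for the condition that $L_u\cap K=\emptyset$ for all $u\in\partial U$. When a condition asks for a lifted leaf in $\HH$ with some property, the data also include an open ball that this lift must meet.

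To prove (2), we fix $(L_u)$ and $v_0$ as in its statement, and \emph{assume throughout that $(L_u)$ passes none of the tests}. Each step draws a consequence from this, and the last gives a contradiction. For a minimal lamination $\lambda$, set $U(\lambda)=\{u : \lambda\subset L_u\}$. By Fact \ref{lam},
\begin{equation}\label{shield}
L_u\cap Z(\lambda)=\emptyset\qquad\text{for all }u\in\partial U(\lambda).
\end{equation}

\step{Step 1: compressible domains.}
The data are $U$, $v$, a domain $Z$, and a meridian $m$ in the closure of $Z$. We require that some vector of $L_v$ is not tangent to any closed geodesic of length at most $n\ell(m)$. For each $u\in\partial U$ we also impose one of two conditions, the choice being part of the data: either $L_u\cap\Phi(Z)=\emptyset$, or $L_u$ lies in the collar of $m$.

If a configuration passes, then $\ell(\gamma_v)>n\ell(m)$, and $\iota(\gamma_u,m)=0$ for $u\in\partial U$. Replacing $\gamma_u$ with $m$ for every $u\in U$ shortens it.

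Suppose that $\lambda\subset L_{v_0}$ is minimal and $Z=Z(\lambda)$ is compressible. Choose a meridian $m$ in the closure of $Z$, and let $U$ consist of the unpinned vertices of $U(\lambda)$. The hypothesis of (2) implies that $v_0$ is unpinned, so $v_0\in U$. If $u\in\partial U$, then either $L_u$ misses $Z$, or $u$ is pinned and $\lambda\subset L_u$, in which case $L_u=\lambda=m$. Thus $(L_u)$ passes one of these tests, with $v=v_0$.

We conclude that \emph{for every minimal $\lambda\subset L_{v_0}$, the domain $Z(\lambda)$ is incompressible}. In particular $\lambda$ is not a meridian, so \emph{$U(\lambda)$ has no pinned vertices}.

\step{Step 2: a homoclinic leaf.}
Choose $g$ disjoint meridians with connected complement. Collapsing their collars to edges and the rest of $S$ to a vertex gives a map to a rose, which lifts to a map $p$ from $\hat S$ to a tree. The fibers of $p$ have diameter at most some computable $D$.

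The data are $v$ and $R>0$. The condition is that every leaf segment of $L_v$ with length in $[R,2R]$ lifts to an arc in $\hat S$ whose endpoints are more than $D$ apart.

No meridian $\gamma$ satisfies this. To see why, parametrize $\hat\gamma$ periodically by arc length, and set $e=p\circ\hat\gamma$. Choose $s<t$ with $e(s)=e(t)$ and $t-s\geq R$, with $t-s$ as small as possible. It is enough to show that $t-s\leq 2R$, so suppose otherwise. If $e$ takes the value $e(s)$ inside $(s,t)$, one of the two resulting subintervals contradicts our choice. If not, $e$ leaves $e(s)$ and returns to it in the same direction of the tree. Then $e(s')=e(t')$ for some $s'$ slightly larger than $s$ and $t'$ slightly smaller than $t$, which is again a contradiction.

Since $(L_u)$ fails all these tests, $L_{v_0}$ has arbitrarily long leaf segments whose lifts have endpoints at most $D$ apart. By Step 1 and Fact \ref{qg}, sufficiently long ones cannot lie in minimal sublaminations. So there are arbitrarily long ones on a single one $l$ of the finitely many other leaves. Both halves of a lift $\hat l$ are quasi-geodesic rays, so the endpoints of these segments must exit opposite ends of $\hat l$. Hence \emph{both ends of $\hat l$ converge to the same point $\xi\in\partial F$}.

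Let $\lambda,\lambda'\subset L_{v_0}$ be the minimal laminations on which the two ends of $l$ accumulate, and put $Z=Z(\lambda)$ and $Z'=Z(\lambda')$. These domains are disjoint unless $\lambda=\lambda'$. The ends of $\hat l$ are asymptotic to rays $\rho,\rho'$ in lifted leaves of $\lambda,\lambda'$. Let $\hat Z,\hat Z'$ be the lifts of $Z,Z'$ that contain these rays.

\step{Step 3: asymptotic ends.}
The data are $U,v,K$ and an element $k\in N$. We require $[U,K]$, and that some lifted leaf $\tilde l$ of $L_v$ is distinct from $k\tilde l$ and is joined to it by a geodesic arc of length less than $\epsilon$ that projects into the interior of $K$. For a configuration, this arc projects to a pinch of $\gamma_v$, so Lemma \ref{pinch} applies.

Suppose that $\hat Z=\hat Z'$. By Fact \ref{qg}, the two ends of $\hat l$ are then asymptotic. That is, some $k\in N$ takes one endpoint of a lift $\tilde l$ to the other. We have $k\tilde l\neq\tilde l$, since no element of $\Gamma$ reverses a line. Near their common endpoint, $\tilde l$ and $k\tilde l$ are joined by arbitrarily short arcs that project arbitrarily close to $\lambda$. By \eqref{shield}, our family passes the test with $U=U(\lambda)$, $v=v_0$ and $K$ a small neighborhood of $\lambda$. We conclude that $\hat Z\neq\hat Z'$.

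\medskip

To describe the remaining possibilities, say that two equal or disjoint incompressible domains of negative Euler characteristic are \emph{paired} by $W\subset V$ if $W$ is an embedded interval bundle over a compact connected surface, $W\cap S$ is the associated $\partial I$-bundle, and $W\cap S$ is a compact core of the union of the domains. The bundle is a product if the domains are distinct, and is twisted otherwise. Exchanging the endpoints of the fibers defines an involution of $W\cap S$, which acts on laminations in the two domains after straightening. We postpone the proof of the following lemma.

\begin{lemma}\label{bundle}
With the notation of Step 2, if $\hat Z\neq\hat Z'$ then one of the following holds.
\begin{enumerate}
\item[(a)] Both $\lambda$ and $\lambda'$ are closed leaves, and they are either equal or cobound a properly embedded annulus in $V$.
\item[(b)] Neither is a closed leaf, and $Z,Z'$ are paired by a bundle whose involution takes $\lambda$ to $\lambda'$.
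\end{enumerate}
\end{lemma}

\step{Step 4: annuli.}
Let $c$ be a simple closed geodesic. Apply an orientation preserving isometry so that a lift of $c$ is the vertical axis in the upper half plane. If a line crosses the axis and has endpoints $b<0<a$, define the \emph{twist} of the crossing to be $\log(|b|/a)$. This does not depend on the normalization, and its absolute value tends to infinity exactly when the angle tends to zero. If two simple closed geodesics are equal or disjoint, then
\begin{equation}\label{twist}
\text{the twists of any two of their crossings with $c$ differ by at most }\ell(c).
\end{equation}
Indeed, the line representing one crossing lies weakly between two consecutive translates of the other under $z\mapsto e^{\ell(c)}z$.

Say that a lamination \emph{winds $t$-positively} about $c$ if, in some such normalization, it has a lifted leaf with endpoints $a\in(0,\infty)$ and $b\in\R\cup\{\infty\}$, where $|b|>e^t|a|$. Define \emph{$t$-negatively} in the same way, with $a\in(-\infty,0)$. If the lamination is a simple closed geodesic and $t\geq\ell(c)$, then $b\neq\infty$ by discreteness, and $a,b$ have opposite signs, since otherwise the leaf would cross its translate. So in that case there is a crossing with twist greater than $t$, or less than $-t$, respectively.

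The data for our test are $v$, a number $t_0>0$, and simple closed geodesics $c,c'$ that are not meridians, and that are either equal or cobound a properly embedded annulus $A\subset V$. Put $\ell_0=\max\{\ell(c),\ell(c')\}$, and let $\eta>0$ be smaller than $\epsilon$ and than the radii of the collars of $c,c'$. We take $t_0$ so large that at any crossing with twist of absolute value at least $t_0$, the two lines, suitably oriented and parametrized by arc length from the crossing point, stay $\eta$-close for time $\ell_0$ in both directions. The conditions are:
\begin{itemize}
\item for pinned $u$, the lamination $L_u$ is nowhere tangent to $c\cup c'$, and all its crossings with $c\cup c'$ have twist in $(-t_0,t_0)$;
\item with $t=t_0+n\ell_0$, the lamination $L_v$ winds $t$-positively about $c$ and $t$-negatively about $c'$.
\end{itemize}

Suppose that a minimal configuration passes. Consider the subgraph of $G$ spanned by those $u$ for which $\gamma_u$ crosses $c$, and let $U_c$ be the vertex set of the component containing $v$. Define $U_{c'}$ similarly. Applying \eqref{twist} along paths, we see that for $u\in U_c$, all crossings of $\gamma_u$ with $c$ have twist greater than $t_0$. For $u\in U_{c'}$, all crossings with $c'$ have twist less than $-t_0$. So $c\neq c'$, and neither set has a pinned vertex.

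We claim that $\gamma_u$ crosses $c'$ for every $u\in U_c$. If not, then $\gamma_u$ is disjoint from $c'$, as $c'$ is not a meridian. A disk bounded by $\gamma_u$ and transverse to $A$ then meets $A$ in some arc with both endpoints on $c$. This arc is homotopic in $A$, rel endpoints, to an embedded subarc of $c$, which is therefore homotopic in $V$, rel endpoints, into $\gamma_u$. Lift the subarc to a segment $[y,z]\subset\HH$. The lifts of $\gamma_u$ through $y$ and $z$ are distinct, and differ by an element of $N$. As $d(y,z)\leq\ell_0$, the lift through $y$ passes within $\eta$ of $z$. So $\gamma_u$ has a pinch in the collar of $c$. The meridians at vertices of $\partial U_c$ are disjoint from $c$, and hence from its collar, so this contradicts Lemma \ref{pinch}.

By the claim and its mirror image, $U_c=U_{c'}$. Call this set $U$; the meridians at $\partial U$ miss $c\cup c'$. Twisting along $A$ gives a homeomorphism of $V$ that acts on $S$ by Dehn twists of opposite handedness about $c$ and $c'$. Up to homotopy, its effect on $\gamma_u$ is to insert a copy of $c$ or $c'$ at each crossing. For $u\in U$, the crossings with $c$ have positive twist and those with $c'$ have negative twist. So for one of the two directions of twisting along $A$, every inserted loop runs against the direction of $\gamma_u$.

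An inserted copy of $c$, followed by the next arc of $\gamma_u$ of length $\ell(c)$, is homotopic rel endpoints to a path of length at most $\eta<\ell(c)$. The same holds for $c'$. These arcs of $\gamma_u$ do not overlap, since each stays in a collar and meets $c\cup c'$ only at its initial point. So applying the twist to the meridians at $U$ gives a shorter configuration, a contradiction.

Now suppose that our family is in case (a) of Lemma \ref{bundle}. Then $\hat Z,\hat Z'$ are disjoint lines, whose stabilizers in $F$ are infinite cyclic and fix $\xi$. These stabilizers are commensurable, so the lines share both endpoints, and together form a Jordan curve in the sphere $\hat S\cup\partial F$. The leaf $\hat l$ lies in one complementary disk. If both lines are oriented toward $\xi$, this disk is on the right of one and on the left of the other. As $\hat l$ is asymptotic to both, $L_{v_0}$ winds $t$-positively about one of $\lambda,\lambda'$ and $t$-negatively about the other, for every $t$. By Step 1, no pinned $L_u$ contains $\lambda$ or $\lambda'$, so by compactness the first condition of the test holds for large $t_0$. Thus our family passes a test. We conclude that \emph{case} (b) \emph{holds}.

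\step{Step 5: meeting one end of a bundle.}
The data are $U,v$, two distinct paired domains $X,X'$, a set $K\subset X$, and numbers $0<\delta<\epsilon$ and $R$ with $R\sinh\delta>\mathrm{area}(S)$. The conditions are $[U,K]$ and the following:
\begin{itemize}
\item $L_v$ meets $X$ and is disjoint from $\Phi(X')$;
\item each point of $L_v\cap\Phi(X)$ is an endpoint of a leaf segment of length $R$ whose closed $\delta$-neighborhood lies in the interior of $K$.
\end{itemize}

Suppose that a configuration passes, and write $\gamma=\gamma_v$. Then $\gamma$ misses $X'$, and since $X$ is incompressible, $\gamma\cap X$ is a nonempty union of arcs. Isotope the bundle $W$ so that its ends $Y\subset X$ and $Y'\subset X'$ are obtained by removing thin boundary annuli, which $\gamma$ meets only in spanning arcs. The surface $Y^+=\partial W\setminus\mathrm{int}(Y')$ deformation retracts to $Y$, so it is $\pi_1$-injective in $V$.

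Let $E$ be a disk bounded by $\gamma$, transverse to the frontier of $W$. The curves of $E\cap\partial W$ lie in $Y^+$ and are null-homotopic in $V$, so they bound disks in $Y^+$. Among those that meet $Y$, choose one whose disk $\Delta\subset Y^+$ is innermost. The interior of $\Delta$ misses $\gamma$, and $\Delta$ contains $P\cap Y$ for some component $P$ of $X\setminus\gamma$. As $P$ is locally convex, it is $\pi_1$-injective in $X$, hence simply connected. So it lifts to the interior of a compact convex polygon $\tilde P\subset\HH$, of area at most $\mathrm{area}(S)$, whose sides lie on lifts of $\gamma$ and of $\partial X$. A path in $P\cap Y$ between two sides on $\gamma$ can be homotoped rel endpoints into $\partial\Delta\subset E$, and then into $\gamma$. So the lifts of $\gamma$ that bound $\tilde P$ all differ by elements of $N$.

Each side of $P$ on $\gamma$ meets $\Phi(X)$, and therefore contains a segment as in the last condition. Lift one such segment to $\partial\tilde P$, and erect inward perpendiculars of length $\delta$ along it. They sweep out area $R\sinh\delta$, so one of them meets another side of $\tilde P$. This perpendicular projects into $K\subset X$, so that side lies on a lift of $\gamma$. We have found a pinch of $\gamma$ in $K$, and by Lemma \ref{pinch} the configuration is not minimal.

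Returning to our family, set $U_0=U(\lambda)\cap U(\lambda')$, and let $u\in\partial U_0$. Then $L_u$ crosses neither $\lambda$ nor $\lambda'$, and does not contain both. Suppose that it contains one, say $\lambda$. Then $Z\neq Z'$, and $L_u$ misses $Z'$. By Fact \ref{lam}(2), there is a compact subset of $Z$ that contains a ray of $L_u$ from each point of $L_u\cap\Phi(Z)$. Let $K\subset Z$ be a compact definable neighborhood of this subset, and take $\delta$ small and $R$ large. By \eqref{shield}, our family passes the test with $(X,X')=(Z,Z')$, $U=U(\lambda)$ and $v=u$. So in fact $L_u$ contains neither lamination, and by Fact \ref{lam}(1),
\begin{equation}\label{both}
L_u\cap(Z\cup Z')=\emptyset\qquad\text{for all }u\in\partial U_0.
\end{equation}

\step{Step 6: shortening on a bundle.}
Given a homeomorphism $\psi$ of $S$ and $C>0$, call a geodesic segment, ray or line in $S$ \emph{$C$-contracted} if
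\[
d(\tilde\psi(y),\tilde\psi(z))<\tfrac12\, d(y,z)+C
\]
for all points $y,z$ on a lift of it to $\HH$. The data are $U,v,K$, numbers $C>0$ and $R>4C$, and a definable homeomorphism $\psi$ of $S$ that extends over $V$ and is the identity outside $K$. The conditions are $[U,K]$ and the following:
\begin{itemize}
\item $L_v$ meets the interior of $K$;
\item for $u\in U$, each point of $L_u\cap K$ is an endpoint of a $C$-contracted leaf segment of length $R$.
\end{itemize}

Suppose that a configuration passes. As $\psi$ fixes the meridians at $\partial U$, applying it to those at $U$ gives a new configuration. To see that this is shorter, we show that $\psi$ shortens each $\gamma=\gamma_u$, $u\in U$, that meets $K$.

Parametrize $\gamma$ periodically by arc length. Being $C$-contracted is an open condition on segments of length $R$, so we can cover $\gamma^{-1}(K)\subset\R$ by a periodic, locally finite family of closed intervals of length $R$ on which $\gamma$ is $C$-contracted. Let $J$ be their union, and let $j(T)$ be the measure of $J\cap[0,T]$. A minimal subfamily covering $J\cap[0,T]$ covers no point three times, so it has at most $2(j(T)+2R)/R$ members. We can cut $J\cap[0,T]$ into at most this many intervals, each contained in one member. Outside $J$, the path $\tilde\psi\circ\tilde\gamma$ has unit speed. Hence
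\[
d\big(\tilde\psi\tilde\gamma(0),\tilde\psi\tilde\gamma(T)\big)\leq T-\Big(\frac12-\frac{2C}R\Big)j(T)+4C.
\]
Divide by $T$ and let $T\to\infty$. The left side tends to the ratio of the geodesic lengths of $\psi(\gamma)$ and $\gamma$, and $j(T)/T$ has a positive limit. So this ratio is less than one.

It is now enough to find a suitable $\psi$.

\begin{lemma}\label{contract}
In case \textup{(b)} of Lemma \ref{bundle}, there is a definable homeomorphism $\psi$ of $S$ that extends over $V$, is supported in a compact subset of $Z\cup Z'$, and for some $C$ makes every leaf of $\lambda\cup\lambda'$ $C$-contracted.
\end{lemma}

Given this, let $K\subset Z\cup Z'$ be a compact definable neighborhood of the union of $\lambda\cup\lambda'$ and the support of $\psi$. By Fact \ref{lam}(2), the sets $L_u\cap K$, for $u\in U_0$, lie in the union of $\lambda\cup\lambda'$ and finitely many rays asymptotic to its leaves. After increasing $C$, these rays are $C$-contracted as well. By \eqref{both}, our family passes the test with $U=U_0$, $v=v_0$ and any $R>4C$. This contradiction proves the proposition. \qed

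\medskip

We now supply the proofs that were postponed.

\begin{proof}[Proof of Lemma \ref{bundle}]
Let $H,H'<F$ be the stabilizers of $\hat Z,\hat Z'$. They are quasiconvex, so the limit set of $H\cap H'$ is the intersection of their limit sets \cite{GMRS}, and contains $\xi$. In particular, $H\cap H'$ is nontrivial. If $\lambda$ is a closed leaf, then $H$ is cyclic, so a nontrivial element of $H'$ fixes $\xi$. The projection of $\rho'$ is then asymptotic to a closed geodesic, which equals $\lambda'$ by minimality. By symmetry, either both of $\lambda,\lambda'$ are closed leaves or neither is.

Let $T\subset S$ be a regular neighborhood of $\lambda\cup\lambda'$ in the first case, and a compact core of $Z\cup Z'$ containing $\lambda\cup\lambda'$ in the second. A map of an annulus $(A,\partial A)\to(V,T)$ is \emph{essential} if it is $\pi_1$-injective and is not homotopic, as a map of pairs, into $T$. Each nontrivial $h\in H\cap H'$ gives such a map $A_h$, which lifts to an $h$-invariant strip with one edge in $\hat Z$ and the other in $\hat Z'$. It is essential because $\hat Z\neq\hat Z'$.

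As $V$ is irreducible and $T$ is incompressible, the Characteristic Pair Theorem of Jaco--Shalen \cite{JS} (see also Johannson \cite{Joh}) provides a compact submanifold $\Sigma\subset V$ with the following properties. The surface $\Sigma\cap S$ is an incompressible subsurface of $T$. Each component of $\Sigma$ is either an interval bundle that meets $S$ in its $\partial I$-bundle, or a Seifert fibered space that meets $S$ in fibered annuli. Finally, every essential map of an annulus is homotopic, as a map of pairs, into $(\Sigma,\Sigma\cap S)$.

If $\lambda,\lambda'$ are distinct closed leaves, the component of $\Sigma$ that receives $A_h$ meets both components of $T$ in essential annuli. Whichever type it has, it contains an embedded vertical annulus joining their cores. This proves (a).

Suppose that neither is a closed leaf, and let $c\subset Z$ be any simple closed geodesic. The ray $\rho$ crosses a sequence of lifts of $c$ converging to $\xi$, so one of these separates $\xi$, within the compactification of $\hat Z$, from another limit point of $H\cap H'$. Pairs of fixed points of elements of $H\cap H'$ are dense among pairs of distinct limit points. So for some $h\in H\cap H'$, the axis of $h$ in $\hat Z$ crosses a lift of $c$, and the corresponding boundary curve of $A_h$ cannot be homotoped off $c$. It follows that $\Sigma\cap Z$ cannot be isotoped off any such $c$. So one of its components is a core $Y$ of $Z$, and all the others lie in peripheral annuli. The same holds in $Z'$, with a core $Y'$.

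Fix one of the elements $h$ just found. Its curve in $Z$ is not peripheral, so $A_h$ is homotopic into the component $W$ of $\Sigma$ containing $Y$. Since $\chi(Y)<0$, this component is an interval bundle, and every component of $W\cap S$ has negative Euler characteristic. The other end of $A_h$ therefore lands in $Y'$. The lifted strip lies in a lift $\hat W$, which is a product of a surface and an interval, and as $\hat Z\neq\hat Z'$, one end of this product lies in $\hat Z$ and the other in $\hat Z'$. Thus $W\cap S=Y\cup Y'$, and $W$ pairs $Z$ with $Z'$.

After an isotopy, assume that $\lambda\subset Y$. The involution of $\hat W$ moves points a bounded distance in the universal cover of $V$, so it takes $\rho$ to a quasi-geodesic ray in $\hat Z'$ that converges to $\xi$. By Fact \ref{qg}, the straightened image of $\lambda$ has a ray asymptotic to a leaf of $\lambda'$. Both laminations are minimal, so they are equal.
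\end{proof}

\begin{proof}[Proof of Lemma \ref{contract}]
Let $B$ be the base of the bundle $W$. It is a compact surface, possibly nonorientable, and we give it a hyperbolic metric with geodesic boundary. We may assume that $\lambda\cup\lambda'\subset W\cap S$. This lamination is invariant under the involution, up to straightening, so its image in $B$ straightens to a minimal lamination $\nu$ without closed leaves.

Fix $x\in\nu$, and let $I$ be a short geodesic arc through $x$ transverse to $\nu$. By minimality, $I$ cuts the leaves of $\nu$ into arcs of bounded length. As there is no closed leaf, the infimum $r(I)$ of their lengths tends to infinity when $I$ shrinks to $x$.

Collapsing $I$ to $x$ turns these arcs into simple loops that meet only at $x$. Such a system of loops represents a bounded number of based homotopy classes, and there are only finitely many possibilities for this set of classes, up to homeomorphisms of $B$ that fix $x$ and a neighborhood of $\partial B$. So there is a constant $C_0$, \emph{independent of $I$}, and a homeomorphism $\phi=\phi_I$ of this kind that takes each of our loops to one that is homotopic rel $x$ to a loop of length at most $C_0$. Cutting a leaf segment at its intersections with $I$, we obtain
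\[
d(\tilde\phi(y),\tilde\phi(z))\leq\frac{C_0}{r(I)}\,d(y,z)+C_1
\]
for all $y,z$ on a lifted leaf of $\nu$, where $C_1$ depends on $I$.

Since $W$ is orientable, it is the interval bundle associated to the orientation cover of $B$. So $\phi$ lifts to a bundle automorphism of $W$ that is the identity near the frontier. Extend it by the identity to $V$, and let $\psi$ be the restriction to $S$. The projection $W\cap S\to B$ lifts to quasi-isometries of universal covers, with a multiplicative constant $\kappa$ independent of $I$. These take lifted leaves of $\lambda\cup\lambda'$ uniformly close to lifted leaves of $\nu$. Therefore, if $I$ is so short that $\kappa^2C_0/r(I)\leq 1/2$, all leaves of $\lambda\cup\lambda'$ are $C$-contracted for some $C$. Finally, an isotopy with compact support in $Z\cup Z'$ makes $\psi$ rational piecewise linear, and this only changes $C$.
\end{proof}

\section{Translation lengths}\label{translation}

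Here we use Proposition \ref{key} with pinned meridians that vary. It provides the finiteness that comes from tight geodesics in \cite{Bow}.

\begin{proof}[Proof of Theorem \ref{rational}]
Write $d$ and $d_{\cC}$ for the distances in $\cD(V)$ and $\cC(S)$, so that $d_{\cC}\leq d$. Fix a meridian $\alpha_0$ and set $\alpha_i=f^i(\alpha_0)$. This sequence is a quasi-geodesic in $\cC(S)$ by \cite[Proposition 4.6]{MM1}, and hence also in $\cD(V)$. Since $\cD(V)$ is hyperbolic \cite{MS}, there is an integer $r$ such that every geodesic from $\alpha_i$ to $\alpha_j$ lies within Hausdorff distance $r$ of $\{\alpha_i,\dots,\alpha_j\}$. There is also an integer $r'$ with the same property for geodesics whose endpoints are within $r$ of $\alpha_i$ and $\alpha_j$. Choose $m>0$ so that
\begin{equation}\label{far}
d_{\cC}(\alpha_0,\alpha_i)>r+r'+2\qquad\text{whenever }|i|\geq m.
\end{equation}

We claim that \emph{there is a finite set $Q$ of meridians such that whenever $d(x,\alpha_{-m})\leq r$ and $d(y,\alpha_m)\leq r$, some geodesic from $x$ to $y$ meets $Q$}. For each such pair, choose a geodesic of least total hyperbolic length. This is a minimal configuration on a path with pinned endpoints, and it has a vertex within $r'$ of $\alpha_0$. It suffices to bound the hyperbolic lengths of these vertices.

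If they are unbounded, we can find a sequence of these configurations, all on the same path $G$, that converges to some $(L_u)\in\cL(G)$, and in which the meridians at a fixed vertex $v_0$ stay within $r'$ of $\alpha_0$ while their lengths tend to infinity. Then $L_{v_0}$ has a non-closed leaf. Let $\lambda\subset L_{v_0}$ be minimal, and let $z$ be one of the curves in $\Phi(Z(\lambda))$.

We use an argument of Kobayashi and Luo, see \cite{MM1}. Suppose that a sequence of curves stays within $d_{\cC}$-distance $s$ of a curve $\beta$, and has a Hausdorff limit containing $\lambda$. Join each to $\beta$ by a path with $s$ steps, allowing repetitions, and pass to a limit at every position. If all the limits contain $\lambda$, then $\beta=\lambda=z$. Otherwise, the first limit that does not contain $\lambda$ is disjoint from $z$, by Fact \ref{lam}, and so are the curves close to it. In both cases $d_{\cC}(z,\beta)\leq s+1$.

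It follows that $d_{\cC}(z,\alpha_0)\leq r'+1$. If the limit at an endpoint of $G$ contained $\lambda$, then $z$ would also be within $r+1$ of $\alpha_{-m}$ or $\alpha_m$, contrary to \eqref{far}. So by Proposition \ref{key}(2), the family $(L_u)$ passes a test on the list. Passing is an open condition, so some of our minimal configurations pass as well. This contradicts Proposition \ref{key}(1), and proves the claim.

Now set $h=f^{2m}$, and take a geodesic from $\alpha_{-m}$ to $h^M(\alpha_{-m})$. For $0\leq j\leq M$, choose a vertex $x_j$ on it within $r$ of $h^j(\alpha_{-m})$. These vertices occur in order: if $x_{j+1}$ came no later than $x_j$, then $\alpha_{(2j+1)m}$ would be within $r+r'$ of some $\alpha_i$ with $i\leq(2j-1)m$, contrary to \eqref{far}. By the claim, we can replace the segment from $x_j$ to $x_{j+1}$ with a geodesic through $h^j(q_j)$, for some $q_j\in Q$. Therefore
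\[
d\big(\alpha_{-m},h^M(\alpha_{-m})\big)\geq\sum_{j=0}^{M-2}d\big(q_j,h(q_{j+1})\big).
\]

Consider the complete directed graph on $Q$, loops included, in which the edge from $q$ to $q'$ has weight $d(q,h(q'))$. Let $\mu$ be the least average edge weight of a simple directed cycle. Removing simple cycles one at a time from the walk $q_0,\dots,q_{M-1}$, we see that the sum above is at least $(M-|Q|)\mu$. So $\tau(h)\geq\mu$. On the other hand, if a cycle with $k$ edges realizes $\mu$ and passes through $q$, then
\[
d(q,h^k(q))\leq k\mu\leq\tau(h^k).
\]
For every $j\geq1$ we have $j\,\tau(h^k)\leq d(q,h^{jk}(q))\leq j\,d(q,h^k(q))$, so equality holds throughout. Hence the translates under $\langle h^k\rangle$ of a geodesic from $q$ to $h^k(q)$ form a bi-infinite geodesic, and $\tau(f)=d(q,h^k(q))/(2mk)$ is rational.
\end{proof}

\end{document}
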